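\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{\it Definition}
\newtheorem{example}[theorem]{\it Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Realizable monotonicity for particle systems and diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Markov process on an ordered space is stochastically monotone if two
copies started in order can be coupled in order. It is realizably monotone
if any number of copies can be coupled so that all their order relations
are kept at once. The finite posets on which the two notions agree are
known. In this paper we characterize the realizably monotone processes
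themselves, among particle systems and among diffusions. A finite-range
particle system is realizably monotone if and only if it has a graphical
construction by monotone maps of bounded range, which for a translation
invariant system on $\mathbb{Z}^d$ is a finite linear program. For
nearest-neighbor exclusion with speed change we determine the monotone maps
and obtain explicit necessary and sufficient inequalities on the rates. A
smooth diffusion on $\mathbb{R}^d$ is realizably monotone if and only if
its drift is cooperative and its diffusion matrix factors as
$a_{ij}(x)=\langle\sigma_i(x_i),\sigma_j(x_j)\rangle$ in a Hilbert space.
The two notions turn out to differ for arbitrarily small perturbations of
simple exclusion and of planar Brownian motion. We also show that they
differ for uniform spanning trees.

\medskip\par\noindent
{\em AMS\/} 2020 {\em subject classifications.\/}
Primary 60E15; secondary 60K35, 60J60, 06A06.
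\end{abstract}

\section{Introduction}

A calligraphic letter such as $\mathcal{A}$ or $\mathcal{S}$ stands for a
partially ordered set (poset), and products, including $\mathbb{R}^d$, carry
the coordinatewise order. A map between posets is called monotone if it
preserves the order. For probability measures we write $P\preceq P'$ if
$\int f\,dP\le\int f\,dP'$ for all bounded measurable monotone $f$.

A system $(P_\alpha:\alpha\in\mathcal{A})$ is \emph{stochastically monotone}
if $\alpha\le\beta$ implies $P_\alpha\preceq P_\beta$. A \emph{realization}
of the system is a family of random variables $X_\alpha$ with laws
$P_\alpha$ such that $\alpha\le\beta$ implies $X_\alpha\le X_\beta$. The
system is \emph{realizably monotone} if each of its finite subsystems has a
realization. We apply either term to a Markov process when it applies to
the system of transition probabilities $P_t(x,\cdot)$, indexed by the
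initial state $x$, for every $t>0$. Realizable monotonicity is the property
used by monotone coupling from the past~\cite{pw} and by pathwise
duality~\cite{ss}.

For two measures the notions coincide by the theorem of
Strassen~\cite{strassen}. Fill and Machida~\cite{fm} showed that they differ
in general. They classified the pairs of finite index and state posets for
which they coincide, apart from state posets of Class~W, which
Machida~\cite{machida1} later studied by means of synchronizability. The
corresponding problem for continuous-time chains on a finite poset was
taken up by Dai Pra, Louis and Minelli~\cite{dlm} and solved by
Machida~\cite{machida2}. These results describe the state spaces on which
\emph{every} stochastically monotone process is realizably monotone. Large
product spaces are not among them, and there one needs to know whether a
\emph{given} process is realizably monotone.

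For stochastic monotonicity that question has been answered in terms of the
generator. See Gobron and Saada~\cite{gs} and Gouet, L\'opez and
Sanz~\cite{gls} for particle systems, and Herbst and Pitt~\cite{hp} and Chen
and Wang~\cite{cw} for diffusions. On the real line, where the two notions
agree, B\'erard and Fr\'enais~\cite{bf} constructed order-preserving
couplings of any number of copies. On product spaces there are two classical
sufficient conditions for realizable monotonicity: a graphical construction
by monotone maps~\cite{harris,swart}, and the comparison theorem for
stochastic differential equations~\cite{gm}. We prove that the first is
necessary, and that the second is necessary apart from its regularity
assumptions.

In Section~\ref{ips.sec} we show that a realization of a finite-range
particle system is forced to be local (Theorem~\ref{ips.thm}). In
Section~\ref{ex.sec} we solve the resulting linear conditions for
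nearest-neighbor exclusion processes (Theorem~\ref{ex.thm}). In
Section~\ref{diff.sec} we characterize realizably monotone diffusions
(Theorem~\ref{diff.thm}). In Section~\ref{mi.sec} we determine the spin
spaces for which the two notions agree under single-site dynamics, and we
separate the notions for exclusion processes, diffusions and uniform
spanning trees.

\begin{example}\label{z.ex}
Consider a translation invariant finite-range exclusion process on
$\mathbb{Z}$ with nearest-neighbor jumps. By Theorem~\ref{ex.thm} it is
realizably monotone if and only if a particle at $x$ jumps to a vacant site
$x\pm1$ at rate
\[
  a_\pm+u_\pm(1-\eta_{x\pm2})+v_\pm\eta_{x\mp1},
  \qquad\text{where } 0\le u_\pm,v_\pm\le a_\mp .
\]
The rates $1+\theta\,\eta_{x\mp1}(1-\eta_{x\pm2})$ with $0<\theta\le1/2$ are
not of this form, although they define a stochastically monotone process
(Proposition~\ref{ex.fail}).
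\end{example}

\section{Realizable monotonicity for particle systems}\label{ips.sec}

Let $G$ be a connected graph of bounded degree with vertex set $V$, and let
$V_R(x)$ be the ball of radius $R$ about $x$. Let $\mathcal{S}$ be a finite
poset with connected Hasse diagram, and put $\Omega=\mathcal{S}^V$. A
\emph{particle system of range $R$} is given by bounded rates
$q(\eta,\zeta)\ge0$, $\eta\ne\zeta$, with the following property. If
$\eta_x\ne\zeta_x$, then $q(\eta,\zeta)=0$ unless $\eta=\zeta$ outside
$V_R(x)$, and in that case the rate is determined by the restrictions of
$\eta$ and $\zeta$ to $V_R(x)$. Its semigroup satisfies
\[
  \lim_{t\downarrow0}\frac{P_tf(\eta)-f(\eta)}{t}
  =Lf(\eta)=\sum_\zeta q(\eta,\zeta)\,[f(\zeta)-f(\eta)]
\]
for every $f$ depending on finitely many sites.

For a map $m:\Omega\to\Omega$ let $D(m)$ be the set of sites $x$ such that
$m(\eta)_x\ne\eta_x$ for some $\eta$. We denote by $M_R$ the set of monotone
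maps $m$, other than the identity, such that each $m(\eta)_x$ depends only
on the restriction of $\eta$ to $V_R(x)$, and $D(m)$ has diameter at most
$2R$. The number of $m\in M_R$ with $x\in D(m)$ is bounded uniformly in $x$.

\begin{theorem}\label{ips.thm}
For a particle system of range $R$ the following are equivalent:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item the process is realizably monotone;
\item $P_{t_n}$ is realizably monotone for some sequence $t_n\downarrow0$;
\item there are rates $r_m\ge0$, $m\in M_R$, such that
\begin{equation}\label{rep}
  q(\eta,\zeta)=\sum_{m:\,m(\eta)=\zeta}r_m
  \qquad\text{for all $\eta\ne\zeta$.}
\end{equation}
\end{enumerate}
If $G=\mathbb{Z}^d$ and $q$ is translation invariant, then $r$ can be chosen
translation invariant. In that case (iii) is a finite linear feasibility
problem.
\end{theorem}

On a finite poset the representation of a realizably monotone generator by
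monotone maps is due to Dai Pra, Louis and Minelli~\cite{dlm}. The point of
Theorem~\ref{ips.thm} is that the range of the maps is bounded independently
of the volume.

\subsection{Locality of monotone maps}

Assume (ii). Fix $o\in\mathcal{S}$ and a finite $\Lambda\subseteq V$. For
$\xi\in\mathcal{S}^\Lambda$ let $\bar\xi$ be its extension by $o$, and for
$\xi'\ne\xi$ put
\[
  q_\Lambda(\xi,\xi')=\sum_{\zeta:\,\zeta|_\Lambda=\xi'}q(\bar\xi,\zeta).
\]
Take a realization of $(P_{t_n}(\bar\xi,\cdot):\xi\in\mathcal{S}^\Lambda)$
and restrict its values to $\Lambda$. This gives a random monotone map $F_n$
from $\mathcal{S}^\Lambda$ to itself such that
\[
  \mathbb{P}(F_n(\xi)=\xi')=t_nq_\Lambda(\xi,\xi')+o(t_n),\qquad\xi'\ne\xi .
\]
Hence $\mathbb{P}(F_n=m)/t_n$ is bounded for each $m$ other than the
identity. Along a subsequence these ratios converge to numbers
$r^\Lambda_m\ge0$ which satisfy
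\begin{equation}\label{finite.rep}
  q_\Lambda(\xi,\xi')=\sum_{m:\,m(\xi)=\xi'}r^\Lambda_m,\qquad\xi'\ne\xi .
\end{equation}
We also regard each $m$ as a map on $\Omega$ that leaves the sites outside
$\Lambda$ unchanged.

\begin{lemma}\label{local.lem}
If $r^\Lambda_m>0$ then $m\in M_R$.
\end{lemma}

\begin{proof}
Fix $x\in\Lambda$ and a strictly increasing $h:\mathcal{S}\to\mathbb{R}$.
By \eqref{finite.rep},
\[
  \sum_m r^\Lambda_m\,[h(m(\xi)_x)-h(\xi_x)]
  =\sum_\zeta q(\bar\xi,\zeta)\,[h(\zeta_x)-h(\xi_x)],
\]
and the right side depends only on the coordinates of $\xi$ in $V_R(x)$.
Thus, if $\xi\le\xi'$ agree on $V_R(x)\cap\Lambda$, then
\[
  \sum_m r^\Lambda_m\,[h(m(\xi')_x)-h(m(\xi)_x)]=0 .
\]
All terms are nonnegative, so $m(\xi)_x=m(\xi')_x$ whenever $r^\Lambda_m>0$.
The Hasse diagram of $\mathcal{S}$ is connected, so any two configurations
that agree on $V_R(x)\cap\Lambda$ are joined by a sequence of such
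comparable pairs. Therefore $m(\xi)_x$ depends only on the coordinates in
$V_R(x)$.

Suppose that $x,y\in D(m)$ are at distance greater than $2R$. Since $V_R(x)$
and $V_R(y)$ are disjoint, there is a single $\xi$ that $m$ changes at both
$x$ and $y$. Then $q_\Lambda(\xi,m(\xi))\ge r^\Lambda_m>0$, which is
impossible for a system of range $R$.
\end{proof}

\subsection{Proof of Theorem~\ref{ips.thm}}

Clearly (i) implies (ii). Assume (ii), and set $r^\Lambda_m=0$ for those
$m\in M_R$ for which it has not been defined. Let $\eta_x\ne\zeta_x$ and
$\Lambda\supseteq V_R(x)$. If $\eta=\zeta$ outside $\Lambda$ then
$q_\Lambda(\eta|_\Lambda,\zeta|_\Lambda)=q(\eta,\zeta)$, because a transition
that changes $x$ changes no site outside $\Lambda$. So $r^\Lambda$ satisfies
the equation \eqref{rep} for the pair $(\eta,\zeta)$. If $\eta$ and $\zeta$
differ outside $\Lambda$ then both sides of that equation vanish. In
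particular, for each $m$ we have $r^\Lambda_m\le\sup q$ once $\Lambda$ is
large. Let $\Lambda\uparrow V$ along a sequence on which every $r^\Lambda_m$
converges. Each equation in \eqref{rep} involves finitely many maps, so the
limit satisfies (iii).

The nonnegative solutions of \eqref{rep} form a compact convex subset of
$[0,\sup q]^{M_R}$. In the translation invariant case this set is invariant
under translations. A limit point of the averages of the translates of a
solution over growing boxes is then an invariant solution. Up to translation
there are only finitely many maps and finitely many distinct equations.

Finally assume (iii), and apply each $m$ at the times of an independent
Poisson process of rate $r_m$. The rates are bounded, each site is changed
by a bounded number of maps, and the maps have bounded range. Under these
conditions the graphical construction defines the process for all initial
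states at once, and the spin at a given site and time is obtained by
composing finitely many of the maps~\cite[Chapter~4]{swart}. It is therefore
a monotone function of the initial state, which proves (i). \qed

\section{Realizable monotonicity for exclusion processes}\label{ex.sec}

In this section $\mathcal{S}=\{0,1\}$, and $N(x)$ is the set of neighbors of
$x$ in $G$. An \emph{exclusion process} is a finite-range particle system
each of whose transitions moves one particle from a site $x$ to a vacant
site $y\in N(x)$. We write $c_{xy}(\eta)$ for the rate, regarded as a
function of the coordinates other than $x$ and $y$.

\begin{definition}\label{ferrers}
Let $x_1,\ldots,x_k,y_1,\ldots,y_l$ be distinct sites. Let $\lambda$ be a
down-set of $\{1,\ldots,k\}\times\{1,\ldots,l\}$ which contains $(k,1)$ and
$(1,l)$, and suppose that $x_i$ is adjacent to $y_j$ for all
$(i,j)\in\lambda$. The associated \emph{Ferrers map} finds the first
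occupied site $x_i$ and the first vacant site $y_j$ in the two lists. If
both exist and $(i,j)\in\lambda$, it moves the particle from $x_i$ to $y_j$.
Otherwise it does nothing.
\end{definition}

\begin{theorem}\label{ex.thm}
Suppose that $G$ has no triangle.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item An exclusion process on $G$ is realizably monotone if and only if
\eqref{rep} holds with rates $r_m\ge0$ carried by Ferrers maps.
\item Suppose also that any two sites have at most two common neighbors, as
in $\mathbb{Z}^d$. Then the process is realizably monotone if and only if
\begin{align}
  c_{xy}(\eta)=a_{xy}
  &+\sum_{\varnothing\ne B\subseteq N(y)\setminus\{x\}}
     u_{xy}(B)\prod_{z\in B}(1-\eta_z)\nonumber\\
  &+\sum_{\varnothing\ne C\subseteq N(x)\setminus\{y\}}
     v_{xy}(C)\prod_{w\in C}\eta_w
   +\sum_{(z,w)}g_{xy}(z,w)(1-\eta_z)\eta_w ,\label{form}
\end{align}
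where the last sum is over the $4$-cycles $(x,y,z,w)$ of $G$, all
coefficients are nonnegative, and the following inequalities hold with
$u_{xy}(\varnothing)=v_{xy}(\varnothing)=a_{xy}$:
\begin{align}
  \sum_{x\in N(y)\setminus B}u_{xy}(B)
  &\le\sum_{x\in B}u_{xy}(B\setminus\{x\}),
  \quad\varnothing\ne B\subseteq N(y);\label{u.flow}\\
  \sum_{y\in N(x)\setminus C}v_{xy}(C)
  &\le\sum_{y\in C}v_{xy}(C\setminus\{y\}),
  \quad\varnothing\ne C\subseteq N(x);\label{v.flow}\\
  g_{xy}(z,w)&\le\min\{u_{xw}(\{z\}),\,v_{zy}(\{w\})\}.\label{square}
\end{align}
\end{enumerate}
\end{theorem}

The products in \eqref{form} are linearly independent, so the coefficients
are determined by the rates.

\subsection{Monotone maps with a single jump}

Throughout this subsection $G$ has no triangle, and $m\in M_R$ either fixes
a given configuration or moves one of its particles along an edge. In the
latter case we say that the configuration \emph{jumps} $x\to y$. The pair
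$(x,y)$ is \emph{active} if some configuration jumps $x\to y$, and then we
call $x$ a \emph{source} of $y$ and $y$ a \emph{target} of $x$. Exchanging
particles with holes exchanges sources with targets, and gives every
statement below a dual.

Let $\eta$ jump $x\to y$, and let $\eta'$ be obtained by filling a vacant
site $z\ne y$. Since $m(\eta)\le m(\eta')$, the map $m$ must fill $y$ in
$\eta'$, and it cannot vacate a site occupied in $m(\eta)$. This proves the
first of the following rules, and the second is its dual.
\begin{itemize}
\item[(F)] Filling $z\ne y$ turns the jump $x\to y$ into $x\to y$ or
$z\to y$.
\item[(E)] Emptying $w\ne x$ turns the jump $x\to y$ into $x\to y$ or
$x\to w$.
\end{itemize}
In particular the jump is unchanged if $z\notin N(y)$, respectively
$w\notin N(x)$. The jump depends on finitely many coordinates, so we may
make infinitely many such changes.

For $Z\subseteq N(y)$ let $[y;Z]$ be the configuration whose vacant sites are
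$y$ and the sites of $N(y)\setminus Z$. Two neighbors of $y$ are never
adjacent. Hence (F) and (E) give
\begin{equation}\label{reduce}
  \text{$\eta$ jumps $x\to y$}\quad\Longrightarrow\quad
  \text{$[y;Z]$ jumps $x\to y$}
\end{equation}
whenever $x\in Z$ and $Z$ is occupied in $\eta$. For an active pair $(x,y)$
we set
\[
  B(x,y)=\{z\in N(y)\setminus\{x\}:\text{$[y;\{x,z\}]$ jumps $z\to y$}\},
\]
and we define $C(x,y)\subseteq N(x)\setminus\{y\}$ dually. These two sets are
disjoint. The elements of $B(x,y)$ are sources of $y$, and those of $C(x,y)$
are targets of $x$.

\begin{lemma}\label{jump.lem}
Let $(x,y)$ be active, $\eta_x=1$ and $\eta_y=0$. Then $\eta$ jumps $x\to y$
if and only if all sites of $B(x,y)$ are vacant and all sites of $C(x,y)$
are occupied.
\end{lemma}

\begin{proof}
Necessity follows from \eqref{reduce} and its dual. For sufficiency start
from $[y;\{x\}]$, which jumps $x\to y$ by \eqref{reduce}. First empty the
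sites outside $N(x)\cup N(y)$ that are vacant in $\eta$. This does not change
the jump. Next fill, one at a time, the sites $z\in N(y)\setminus\{x\}$ that
are occupied in $\eta$. If the jump became $z\to y$ at some step, then
\eqref{reduce} would give $z\in B(x,y)$, contrary to the hypothesis. So by
(F) the jump stays $x\to y$. Dually it stays $x\to y$ while we empty the
sites of $N(x)\setminus\{y\}$ that are vacant in $\eta$. We have now reached
$\eta$.
\end{proof}

\begin{lemma}\label{order.lem}
The relation $z\in B(x,y)$, read as ``$z$ precedes $x$,'' is a linear order
on the sources of $y$, and $C(x,y)$ is the same for all sources $x$ of $y$.
Dually the targets of $x$ are linearly ordered, and $B(x,y)$ is the same for
all targets $y$ of $x$.
\end{lemma}

\begin{proof}
Let $x$ and $z$ be distinct sources of $y$. By \eqref{reduce} and (F) the
configuration $[y;\{x,z\}]$ jumps either $x\to y$ or $z\to y$. Thus exactly
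one of $x$ and $z$ precedes the other. The same holds dually for two targets
of a site.

Let $z\in B(x,y)$. Take any configuration in which $\{x\}\cup C(x,y)$ is
occupied and $\{y\}\cup B(x,y)$ is vacant, and fill $z$. By
Lemma~\ref{jump.lem} and (F) the result jumps $z\to y$. The remaining
coordinates were arbitrary, and $x\notin N(z)$. So Lemma~\ref{jump.lem} for
$(z,y)$ yields
\begin{equation}\label{incl1}
  B(z,y)\subseteq B(x,y)\setminus\{z\},\qquad C(z,y)\subseteq C(x,y).
\end{equation}
The first inclusion proves transitivity. Dually, for $w\in C(x,y)$,
\begin{equation}\label{incl2}
  C(x,w)\subseteq C(x,y)\setminus\{w\},\qquad B(x,w)\subseteq B(x,y).
\end{equation}

It remains to show that $C(z,y)=C(x,y)$. Suppose that
$w\in C(x,y)\setminus C(z,y)$. Take a configuration in which $x$, $z$ and
$C(x,y)\setminus\{w\}$ are occupied, while $y$, $w$ and
$B(x,y)\setminus\{z\}$ are vacant. By \eqref{incl1} it jumps $z\to y$. Hence
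it does not jump $x\to w$, and by \eqref{incl2} this forces $z\in B(x,w)$.
So $w$ and $y$ are both targets of $z$. Applying \eqref{incl1} to the pair
$(x,w)$ we find $C(z,w)\subseteq C(x,w)\subseteq C(x,y)$, and therefore
$y\notin C(z,w)$. Since also $w\notin C(z,y)$, neither of the two targets
precedes the other, a contradiction.
\end{proof}

\begin{proposition}\label{split.prop}
There are Ferrers maps $m_1,\ldots,m_n$ such that for all $\eta\ne\zeta$
\[
  \mathbf{1}\{m(\eta)=\zeta\}=\sum_{p=1}^n\mathbf{1}\{m_p(\eta)=\zeta\}.
\]
\end{proposition}

\begin{proof}
Call an active pair $(x_1,y_1)$ a \emph{corner} if
$B(x_1,y_1)=C(x_1,y_1)=\varnothing$. Given a corner, list in order the
sources $x_1,\ldots,x_k$ of $y_1$ and the targets $y_1,\ldots,y_l$ of $x_1$.
The lists are disjoint because $G$ has no triangle. Let $\lambda$ be the set
of $(i,j)$ for which $(x_i,y_j)$ is active. For $(i,j)\in\lambda$
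Lemma~\ref{order.lem} gives
\[
  B(x_i,y_j)=\{x_1,\ldots,x_{i-1}\},\qquad
  C(x_i,y_j)=\{y_1,\ldots,y_{j-1}\}.
\]
Thus $\lambda$ is a down-set. By Lemma~\ref{jump.lem} the associated Ferrers
map makes the jump $x_i\to y_j$, $(i,j)\in\lambda$, on exactly the same
configurations as $m$.

We check that each active pair $(x,y)$ lies in the diagram of exactly one
corner $(x_1,y_1)$. Necessarily $x_1$ is the first source of $y$ and $y_1$ is
the first target of $x$. With this choice either $y_1=y$ or
$y_1\in C(x,y)=C(x_1,y)$, so $(x_1,y_1)$ is active. Moreover
$B(x_1,y_1)=B(x_1,y)=\varnothing$ and $C(x_1,y_1)=C(x,y_1)=\varnothing$. So
$(x_1,y_1)$ is a corner, $x$ is a source of $y_1$, and $y$ is a target of
$x_1$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{ex.thm}}

We first verify that a Ferrers map is monotone. Let $\eta\le\zeta$. Suppose
that $\eta$ jumps $x_i\to y_j$ and that $y_j$ is vacant in $\zeta$. Then
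$y_j$ is the first vacant target in $\zeta$, and the first occupied source
in $\zeta$ has index at most $i$. Since $\lambda$ is a down-set, $y_j$ is
filled in $\zeta$ too. Dually, a source vacated in $\zeta$ is vacant or is
vacated in $\eta$. As no site is in both lists, the order is preserved.

We may assume $R\ge3$, so that all Ferrers maps belong to $M_R$. For an
exclusion process, every map with $r_m>0$ in \eqref{rep} moves at most one
particle, along an edge. Part (a) now follows from Theorem~\ref{ips.thm} and
Proposition~\ref{split.prop}.

We turn to (b). The cell $(i,j)$ of a Ferrers map $m$ contributes to
$c_{x_iy_j}$ the term
\begin{equation}\label{cell}
  r_m\prod_{i'<i}(1-\eta_{x_{i'}})\prod_{j'<j}\eta_{y_{j'}} .
\end{equation}
The hypothesis on common neighbors excludes the cells $(2,3)$ and $(3,2)$.
So $\lambda$ consists of its first row, its first column and possibly the
cell $(2,2)$. Collecting the terms \eqref{cell} gives \eqref{form}. Here
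$u_{xy}(B)$ is the total rate of the maps with $y_1=y$ in whose source list
$x$ is preceded by exactly the set $B$. The right side of \eqref{u.flow} is
then the total rate of the maps with $y_1=y$ whose first $|B|$ sources form
$B$. The left side counts those among them that have a further source. This
proves \eqref{u.flow}, and \eqref{v.flow} is dual. A map counted in
$g_{xy}(z,w)$ has $(x_1,x_2)=(z,x)$ and $(y_1,y_2)=(w,y)$, which gives
\eqref{square}.

Conversely assume \eqref{form}--\eqref{square}. We use the flow
decomposition with which Fiorini~\cite{fiorini} proved Falmagne's
theorem~\cite{falmagne} on random rankings. Fix $y$, and place the mass
$\sum_{x\in N(y)}a_{xy}$ at the empty set. From each $B\subseteq N(y)$, in
order of size, send mass $u_{xy}(B)$ to $B\cup\{x\}$ for every
$x\in N(y)\setminus B$, and let the rest stop at $B$. This is possible by
\eqref{u.flow}. Decomposing the flow into paths gives a measure $\mu_y$ on
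nonempty lists of distinct neighbors of $y$. Under it the lists in which $x$
is preceded by exactly $B$ have mass $u_{xy}(B)$. Dually we construct
measures $\nu_x$ on lists of neighbors of $x$ from \eqref{v.flow}.

Fix adjacent sites $z$ and $w$. The $\mu_w$-lists beginning with $z$ and the
$\nu_z$-lists beginning with $w$ have the same mass $a_{zw}$, and we pair
them as follows. For each $4$-cycle $(x,y,z,w)$ we pair mass $g_{xy}(z,w)$ of
the lists beginning $(z,x)$ with the same mass of the lists beginning
$(w,y)$. Enough mass is available by \eqref{square}, since different
$4$-cycles through this edge have different $x$ and different $y$. To these
pairs we attach the diagram consisting of the first row, the first column
and $(2,2)$. The remaining mass is paired arbitrarily and receives the first
row and column only. Doing this for all ordered pairs $(z,w)$ assigns rates
to Ferrers maps whose terms \eqref{cell} add up to \eqref{form}. By (a) the
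process is realizably monotone. \qed

\begin{remark}
For graphs with triangles, and so for many models with longer jumps, we have
only the criterion of Theorem~\ref{ips.thm}. Further maps occur there, such
as the cyclic shift of three mutually adjacent sites.
\end{remark}

\section{Realizable monotonicity for diffusions}\label{diff.sec}

Let $C_b^\infty$ denote the smooth functions on $\mathbb{R}^d$ that are
bounded together with each of their derivatives. We consider the diffusion
with generator
\[
  L=\frac12\sum_{i,j=1}^d a_{ij}(x)\,\partial_i\partial_j
    +\sum_{i=1}^d b_i(x)\,\partial_i ,
\]
where $a=\gamma\gamma^{\mathsf T}$ and the entries of $\gamma$ and $b$ are in
$C_b^\infty$. This covers every uniformly elliptic $a$ with entries in
$C_b^\infty$. For $f\in C_b^\infty$ the function $P_tf(x)$ is a bounded
classical solution of $\partial_tu=Lu$. The drift is \emph{cooperative} if
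$b_i$ is nondecreasing in $x_j$ for all $j\ne i$. The diffusion is
stochastically monotone if and only if $b$ is cooperative and each $a_{ij}$
depends only on $x_i$ and $x_j$~\cite{hp,cw}.

\begin{theorem}\label{diff.thm}
The following are equivalent:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item the diffusion is realizably monotone;
\item $P_{t_n}$ is realizably monotone for some sequence $t_n\downarrow0$;
\item $b$ is cooperative, and there are a real Hilbert space $H$ and maps
$\sigma_1,\ldots,\sigma_d:\mathbb{R}\to H$ such that
\begin{equation}\label{gram}
  a_{ij}(x)=\langle\sigma_i(x_i),\sigma_j(x_j)\rangle
  \qquad\text{for all $x$, $i$ and $j$.}
\end{equation}
\end{enumerate}
\end{theorem}

Formally \eqref{gram} says that the diffusion solves
$dX_i=\langle\sigma_i(X_i),dW\rangle+b_i(X)\,dt$ for a cylindrical Brownian
motion $W$ on $H$. This is the form of equation to which the comparison
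theorem applies. We neither assume nor prove any regularity of the
$\sigma_i$, and so we do not use that equation.

\subsection{Necessity of the factorization}

Clearly (i) implies (ii). Assume (ii). Fix a finite $T\subset\mathbb{R}$, and
let $(X^x_n:x\in T^d)$ be a realization of $(P_{t_n}(x,\cdot):x\in T^d)$. If
$x\le y$ and $x_i=y_i$ then $X^y_{n,i}\ge X^x_{n,i}$, and therefore
\begin{equation}\label{small}
  \mathbb{E}\,|X^y_{n,i}-X^x_{n,i}|=t_n\,[b_i(y)-b_i(x)]+o(t_n).
\end{equation}
As $T$ is arbitrary, $b$ is cooperative.

Each $(X^x_n-x)/\sqrt{t_n}$ converges in law to the centered normal
distribution with covariance $a(x)$. Along a subsequence these vectors
converge jointly to a family $(Z^x:x\in T^d)$. By \eqref{small} we have
$Z^x_i=Z^y_i$ almost surely if $x\le y$ and $x_i=y_i$. Comparing both points
with their coordinatewise minimum removes the condition $x\le y$. Thus
$Z^x_i=Z_i(x_i)$ for certain random variables $Z_i(s)$, $s\in T$. Their
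covariance is a positive semidefinite kernel $\Gamma$ on
$\{1,\ldots,d\}\times T$. It is bounded by $\max_i\sup a_{ii}$ and satisfies
\[
  \Gamma\bigl((i,x_i),(j,x_j)\bigr)=a_{ij}(x),\qquad x\in T^d .
\]
By Tychonoff's theorem a kernel with the same properties exists with
$\mathbb{R}$ in place of $T$. Its reproducing kernel Hilbert space gives
\eqref{gram}.

\subsection{Proof of Theorem~\ref{diff.thm}}

It remains to deduce (i) from (iii). Let $\mathcal{A}$ be a finite poset,
and let $K$ be the set of tuples $\mathbf{x}=(x^\alpha:\alpha\in\mathcal{A})$
in $\mathbb{R}^d$ with $x^\alpha\le x^\beta$ for $\alpha\le\beta$. We must
show that for $\mathbf{x}\in K$ the laws $P_t(x^\alpha,\cdot)$ have a coupling
carried by $K$.

We use Strassen's theorem for several marginals (cf.~\cite{strassen,fm}).
Finitely many laws $P_\alpha$ on a compact metric space have a coupling
carried by a closed set if and only if
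$\sum_\alpha\int f_\alpha\,dP_\alpha\ge0$ for all continuous $f_\alpha$ such
that $\sum_\alpha f_\alpha(x^\alpha)\ge0$ on that set. We apply it to the
monotone tuples in $[-\infty,\infty]^d$. Polynomials in
$\tanh x_1,\ldots,\tanh x_d$ are dense among the continuous functions there.
Hence it suffices to prove, for $f_\alpha\in C_b^\infty$, that
\begin{equation}\label{claim}
  \sum_\alpha f_\alpha(x^\alpha)\ge0\ \text{ on $K$}
  \quad\Longrightarrow\quad
  \sum_\alpha P_tf_\alpha(x^\alpha)\ge0\ \text{ on $K$.}
\end{equation}

Put $\psi(x)=1+|x|^2$, and choose $\kappa>0$ with $L\psi<\kappa\psi$. For
$\varepsilon>0$ let $u_\alpha=P_tf_\alpha+\varepsilon e^{\kappa t}\psi$, so
that $\partial_tu_\alpha>Lu_\alpha$. The function
$U(t,\mathbf{x})=\sum_\alpha u_\alpha(t,x^\alpha)$ is positive on
$\{0\}\times K$, and it tends to infinity with $|\mathbf{x}|$ uniformly in
$t$. Suppose that it is not positive on $[0,\infty)\times K$. Then there is
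a first time $t>0$ at which it vanishes at some $\mathbf{x}\in K$. At this
point $\partial_tU\le0$, and $\mathbf{x}$ minimizes $U(t,\cdot)$ over $K$.

For $h\in H$ define $\mathbf{v}$ by
$v^\alpha_i=\langle\sigma_i(x^\alpha_i),h\rangle$. If
$x^\alpha_i=x^\beta_i$ then $v^\alpha_i=v^\beta_i$. Hence
$\mathbf{x}+s\mathbf{v}\in K$ for all small $|s|$, and the second derivative
of $U$ in this direction is nonnegative. Sum over an orthonormal basis of the
span of the finitely many vectors $\sigma_i(x^\alpha_i)$. By \eqref{gram} we
obtain
\[
  \sum_\alpha\sum_{i,j}a_{ij}(x^\alpha)\,
  \partial_i\partial_ju_\alpha(t,x^\alpha)\ge0 .
\]
Since $b$ is cooperative, the tuple $(x^\alpha+s\,b(x^\alpha))$ lies in $K$
for small $s\ge0$. Hence
$\sum_\alpha b(x^\alpha)\cdot\nabla u_\alpha(t,x^\alpha)\ge0$. Together these
give $\partial_tU>\sum_\alpha Lu_\alpha(t,x^\alpha)\ge0$, a contradiction.
Letting $\varepsilon\downarrow0$ proves \eqref{claim}. \qed

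\section{Monotonicity inequivalence}\label{mi.sec}

\subsection{Single-site dynamics}

A \emph{spin system} is a finite-range particle system whose transitions
change one site at a time.

\begin{theorem}\label{spin.thm}
If the Hasse diagram of $\mathcal{S}$ is a path, then every stochastically
monotone spin system on $\mathcal{S}^V$ is realizably monotone. For every
other connected $\mathcal{S}$ this fails for some translation invariant spin
system of range one on $\mathbb{Z}$.
\end{theorem}

We use two results of Fill and Machida~\cite[Theorems~6.1 and~4.3]{fm}. If
the Hasse diagram of $\mathcal{S}$ is a path, then every stochastically
monotone system on $\mathcal{S}$ with a finite index poset has a realization.
If it has a cycle, then some stochastically monotone system on $\mathcal{S}$
indexed by $\mathcal{S}$ has none.

\begin{lemma}\label{two.lem}
If the Hasse diagram of $\mathcal{S}$ is connected and is not a path, then
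some stochastically monotone system $(P_\alpha:\alpha\in\mathcal{S}^2)$ on
$\mathcal{S}$ has no realization.
\end{lemma}

\begin{proof}
If there is a cycle, use the result just quoted and ignore the second
coordinate. Otherwise the diagram is a tree with a vertex $z$ of degree at
least three. Up to reversing the order there are two cases.

Suppose that $z$ covers $y_1$ and $y_2$ and is covered by $w$. The example
here is of the kind used in~\cite{fm} for Y-posets. Assign to the indices
$00,01,10,11$ the uniform laws on $\{y_1,y_2\}$, $\{y_1,w\}$, $\{y_2,w\}$ and
$\{z,w\}$ respectively. This system is stochastically monotone. In a
realization $X_{00}=y_2$ forces $X_{01}=w$, and $X_{00}=y_1$ forces
$X_{10}=w$. So $X_{11}=w$ almost surely, which is false. We pull the system
back to $\mathcal{S}^2$ by applying $\mathbf{1}\{\cdot\ge w\}$ to each
coordinate.

Suppose instead that $z$ is maximal and covers $y_1,y_2,y_3$. The component
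$S_i$ of $y_i$ in the tree with $z$ removed is a down-set. Define
\[
  P_{(s,s')}(y_1)=\tfrac12\mathbf{1}\{s\in S_1\text{ or }s'\in S_2\},
\]
\[
  P_{(s,s')}(y_2)=\tfrac12\mathbf{1}\{s\in S_2\},\qquad
  P_{(s,s')}(y_3)=\tfrac12\mathbf{1}\{s'\in S_1\},
\]
and put the remaining mass at $z$. This system is stochastically monotone.
In a realization consider the events
\begin{align*}
  E_1&=\{X_{(y_1,z)}=y_1\},& E_2&=\{X_{(y_2,z)}=y_2\},\\
  F_1&=\{X_{(z,y_1)}=y_3\},& F_2&=\{X_{(z,y_2)}=y_1\},
\end{align*}
each of probability $1/2$. Each of $E_i$ and $F_j$ determines
$X_{(y_i,y_j)}$. So $F_1$ is disjoint from $E_1$ and $E_2$, and $F_2$ is
disjoint from $E_2$. Up to null sets, $E_1=E_2$ and $F_2$ is its complement.
Then $X_{(y_1,y_2)}=y_1$ almost surely, which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spin.thm}]
Let the Hasse diagram be a path. Choose $\kappa>0$ at least twice the
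supremum of the total rate of change at a site. Fix $x$, and for
$U\subseteq\mathcal{S}$ put $f(\eta)=\mathbf{1}\{\eta_x\in U\}$ and
$Q_\eta(U)=f(\eta)+Lf(\eta)/\kappa$. This is a system of probability measures
indexed by $\mathcal{S}^{V_R(x)}$. Let $\eta\le\zeta$ and let $U$ be an
up-set. If $f(\eta)=f(\zeta)$ then $Lf(\eta)\le Lf(\zeta)$ by stochastic
monotonicity. Otherwise $Q_\eta(U)\le1/2\le Q_\zeta(U)$. So the system is
stochastically monotone, and a realization of it is a random monotone update
of $x$. Applying such updates at rate $\kappa$ at every site gives
\eqref{rep}.

Otherwise take the system of Lemma~\ref{two.lem}, and resample each
$x\in\mathbb{Z}$ at rate one from $P_{(\eta_{x-1},\eta_{x+1})}$. Two ordered
copies can be kept in order at each update by Strassen's theorem, so the
process is stochastically monotone. Suppose that \eqref{rep} holds. Fix the
spins outside $\{-1,0,1\}$, and write $m(\eta)_0=\varphi_m(\eta_0,\alpha)$
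with $\alpha=(\eta_{-1},\eta_1)$. Starting from a fixed $s\in\mathcal{S}$,
apply the maps $\varphi_m(\cdot,\alpha)$ at rates $r_m$, with the same clocks
for all $\alpha$. The state at time $t$ is monotone in $\alpha$ and has law
$e^{-t}\delta_s+(1-e^{-t})P_\alpha$. A subsequential limit as $t\to\infty$ is
a realization of $(P_\alpha)$, a contradiction.
\end{proof}

\subsection{Perturbations of simple exclusion and Brownian motion}

\begin{proposition}\label{ex.fail}
On $\mathbb{Z}^d$ consider translation invariant rates
$c_{xy}=1+\varphi_{xy}$, where $0\le\varphi_{xy}\le1/(2d)$ is a function of
the other neighbors of $x$ and $y$, nondecreasing in those of $x$ and
nonincreasing in those of $y$. All these exclusion processes are
stochastically monotone. Lebesgue almost none of them is realizably
monotone.
\end{proposition}

\begin{proof}
By~\cite[Theorem~2.9]{gs} an exclusion process is stochastically monotone if
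and only if
\[
  \sum_{x}\eta_x\,[c_{xy}(\eta)-c_{xy}(\zeta)]^+
  \le\sum_{x}\zeta_x(1-\eta_x)\,c_{xy}(\zeta)
\]
whenever $\eta\le\zeta$ and $\zeta_y=0$, and the dual inequality holds with
particles and holes exchanged. If $\eta=\zeta$ on $N(y)$ then the left side
vanishes. Otherwise it is at most one, and the right side is at least one.
The dual inequality is checked in the same way.

The admissible $\varphi$ form a convex set with nonempty interior in a space
of dimension $2d\cdot2^{4d-2}$. The rates of the form \eqref{form} lie in a
subspace of the smaller dimension $2d\,(2^{2d}+2d-3)$.
\end{proof}

\begin{proposition}\label{diff.fail}
For every $k$ there are smooth compactly supported functions $\rho$ of
arbitrarily small $C^k$ norm such that the diffusion on $\mathbb{R}^2$
generated by $\frac12\Delta+\rho\,\partial_1\partial_2$ is stochastically
monotone but not realizably monotone.
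\end{proposition}

\begin{proof}
Stochastic monotonicity follows from the criterion of~\cite{hp,cw}. Let
$(h_{pq})$ be an $n\times n$ Hadamard matrix. Its entries are $\pm1$ and its
operator norm is $\sqrt n$. Let $\chi$ be a smooth function supported in
$(-\frac12,\frac12)^2$ with $\chi(0)=1$, and put
$\rho(x)=\delta\sum_{p,q=1}^nh_{pq}\,\chi(x-(p,q))$. Its $C^k$ norm is
$\delta\|\chi\|_{C^k}$. If \eqref{gram} holds, then all $\sigma_i(s)$ are
unit vectors, and
\[
  \delta n^2=\sum_{p,q}h_{pq}\langle\sigma_1(p),\sigma_2(q)\rangle\le n^{3/2}.
\]
This fails for $n>\delta^{-2}$.
\end{proof}

For this family \eqref{gram} is the condition by which
Tsirelson~\cite{tsirelson} described quantum correlation matrices, and the
last display is an inequality of his type.

\subsection{Uniform spanning trees}

Let $F$ range over the connected spanning edge sets of a finite multigraph,
and let $T_F$ be a uniform spanning tree of $F$. For $F\subseteq F'$ the set
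$T_{F'}\cap F$ is stochastically smaller than $T_F$~\cite{feder,blps}. Hence
the laws of the sets $F\setminus T_F$ of rejected edges form a stochastically
monotone system. For minimal spanning trees the analogous system is realized
by using the same edge weights for all $F$.

\begin{proposition}\label{ust.fail}
For the complete graph $K_5$ with sufficiently many parallel copies of each
edge, the laws of $F\setminus T_F$ have no realization.
\end{proposition}

\begin{proof}
Otherwise, by compactness, there is a realization indexed by all finite $F$
when each edge has infinitely many copies. For $f\notin F$ put
$I_f(F)=\mathbf{1}\{f\notin T_{F\cup\{f\}}\}$, which is nondecreasing in $F$.
Let $J$ be finite and disjoint from $F$. If $I_f(F)=1$ for all $f\in J$ then
$T_{F\cup J}\subseteq F$. Conversely, if $T_{F\cup J}\subseteq F$ and
$f\in J$, then $T_{F\cup J}\subseteq T_{F\cup\{f\}}$, so the two trees are
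equal and $I_f(F)=1$. Writing $\tau$ for the number of spanning trees, we
obtain
\begin{equation}\label{moments}
  \mathbb{E}\prod_{f\in J}I_f(F)=\frac{\tau(F)}{\tau(F\cup J)}
  =\mathbb{E}\exp\Bigl(-\sum_{uv\in J}|g_u-g_v|^2\Bigr).
\end{equation}
Here $g_5=0$ and $(g_1,\ldots,g_4)\in\mathbb{C}^4$ has the density
$\pi^{-4}\tau(F)\exp(-\sum_{uv\in F}|g_u-g_v|^2)$. The second equality is the
Gaussian form of the matrix-tree theorem (cf.~\cite{sokal}).

By \eqref{moments} the indicators $I_f(F)$ of the copies of an edge $uv$ are
exchangeable. Write their limiting frequency as $\exp(-s_{uv}(F))$. Comparing
moments in \eqref{moments} shows that $s(F)$ has the law of the vector
$(|g_u-g_v|^2)$ of squared distances between five random points in the
plane. Moreover $s(F')\le s(F)$ whenever $F\subseteq F'$.

Let $F$ contain one copy of each edge, and let $F'$ have a second copy of the
edge $12$. The law of $s(F')$ has density $ce^{-s_{12}}$ with respect to that
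of $s(F)$, where $c=\tau(F')/\tau(F)$. Under the law for $F$, symmetry shows
that $g_1-g_2$ is independent of $(g_3,g_4)$. Hence
$(s_{34},s_{35},s_{45})$ has the same law for $F$ and $F'$. Being ordered,
these two triples are equal almost surely. So we can draw the two
configurations of points on the same triangle $345$.

A point $p$ inside a triangle cannot be moved without increasing its distance
to some vertex. Indeed, if $p=\sum_i\theta_ig_i$ is a convex combination,
then
\[
  \sum_i\theta_i|p'-g_i|^2=\sum_i\theta_i|p-g_i|^2+|p'-p|^2 .
\]
Let $A$ be the set of vectors $s$ for which the points $1$ and $2$ lie inside
the triangle and $s_{12}>\log c$. If $s(F)\in A$, then $s(F')\le s(F)$ forces
$s(F')=s(F)$. Thus $\mathbb{P}(s(F')\in A)\ge\mathbb{P}(s(F)\in A)>0$. This
contradicts $ce^{-s_{12}}<1$ on $A$.
\end{proof}

\end{document}
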